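# The classical solutions of all periodic dressing chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all classical solutions of the periodic dressing chains with nonzero shift, equivalently of the Noumi–Yamada higher order Painlevé systems of type $A^{(1)}_{N-1}$, for every $N$ and all parameters. They are given by Wronskians of confluent hypergeometric functions, and they exist exactly when an explicit polynomial factors in a prescribed way. Every other solution is irreducible in the sense of Nishioka and Umemura. We also show that all algebraic solutions are rational, and we classify and count them. This settles the completeness conjecture for chains of even period.

## 1. Introduction

Fix $N\ge1$ and complex *exponents* $e_i$ ($i\in\mathbb Z$) with $e_{i+N}=e_i+1$. The periodic dressing chain of Veselov and Shabat [VS] is the system

$$(w_i+w_{i+1})'+w_{i+1}^2-w_i^2=e_{i+1}-e_i,\qquad w_{i+N}=w_i,\qquad \sum_{i=1}^N w_i=\frac x2. \tag{1}$$

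Every periodic chain with nonzero shift takes this form after rescaling and translating. We call a solution of (1) a *chain*.

Put $f_i=w_i+w_{i+1}$. The $w_i$ are polynomials in the $f_j$ and $1/x$. For odd $N$ this is linear algebra; for even $N$, sum the equations with $i$ odd and solve for $xw_1$. In the variables $f_i$, system (1) is, up to scaling, the Noumi–Yamada system of type $A^{(1)}_{N-1}$ with parameters $e_{i+1}-e_i$ [NY, Ta]. The cases $N=3,4$ are $P_{\rm IV}$ and $P_{\rm V}$.

### Previous results

- For $N=3,4$, the rational solutions were classified by Murata [Mu] and by Kitaev, Law and McLeod [KLM]. For the classical solutions, see Umemura–Watanabe [UW] and Watanabe [W].
- Matsuda [Ma] classified the rational solutions for $N=5,6$.
- Gómez-Ullate, Grandati, Lombardo and Milson [GGLM] constructed rational solutions for every $N$ from Hermite and Laguerre Wronskians. They conjectured completeness for odd $N$ and suggested it for even $N$. Other constructions appear in [Ts, AGLZ].
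- Gómez-Ullate, Grandati and Milson [GGM] proved completeness for odd $N$, building on Veselov [V] and Oblomkov [O]. They conjectured that for even $N$ all rational solutions are given by Laguerre Wronskians.

I know of no earlier classification of the rational solutions for any even $N\ge8$, or of the classical solutions for any $N\ge5$.

### Classical functions

All differential fields below contain $\mathbb C(x)$, with $x'=1$. They may have additional constants.

Call an extension $K\subset K'$ *admissible* if there are differential fields $K\subset F_0\subset\dots\subset F_r$ such that

- $K'\subset F_r$;
- $F_0$ and $K'$ are algebraically disjoint over $K$;
- $\operatorname{trdeg}(F_j/F_{j-1})\le1$ for each $j$.

A tuple of germs of meromorphic functions is *classical* if it lies in a finite tower of admissible extensions of $\mathbb C(x)$. This way of reducing to order one is due to Nishioka and Umemura [Ni, U].

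Algebraic extensions are admissible, as is adjoining a solution of any first order algebraic differential equation. Strongly normal extensions are also admissible: take for $F_0$ an algebraically disjoint copy of $K'$, so that $F_0K'$ is generated over $F_0$ by finitely many constants [K, Ch. VI]. We may therefore solve linear equations of any order and substitute into abelian functions. In particular, all functions classical in Umemura's sense are included.

### Results

An *oscillator* is an operator $H$, together with a ladder operator $B$, of the following form. Here $m\ge1$ is an integer and $u,\gamma\in\mathbb C$.

- For odd $N$: $m$ is odd, $c=\frac1{2m}$, $\gamma=0$, and
$$H=\partial^2-c^2x^2+u,\qquad B=\partial-cx.$$
- For even $N$: $c=\frac1{4m}$, and
$$H=\partial^2-c^2x^2-\gamma x^{-2}+u,\qquad B=(\partial-cx)^2-\gamma x^{-2}.$$

In both cases $BH=(H+\frac1m)B$. The generalized eigenfunctions of $H$ are given by confluent hypergeometric functions and their derivatives with respect to the eigenvalue.

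Put $\mathbf e(\lambda)=\exp(2\pi\sqrt{-1}\,\lambda)$ and
$$\chi(T)=\prod_{i=1}^N\bigl(T-\mathbf e(e_i)\bigr).$$
For odd $N$, call a polynomial *basic* if it equals $T^m-a$ with $m$ odd. For even $N$, call it basic if it equals $(T^m-a)(T^m-b)$ with $m\ge1$. Here $a,b\in\mathbb C^*$, and $a=b$ is allowed.

**Theorem A.**

(a) *System (1) has a classical solution if and only if $\chi=QR^2$ with $Q$ basic and $R$ a polynomial.*

(b) *The classical solutions are exactly the following. Take an oscillator and a monic polynomial $P$ such that $A_*=B^mP(H)$ has order $N$. Take finite-dimensional $H$-invariant spaces $V_0\subset\dots\subset V_N$ of holomorphic functions on a disc in $\mathbb C^*$. Require that $V_N=A_*^{-1}(V_0)$, and that $V_i/V_{i-1}$ be a line on which $H$ acts by $e_i$. Then*
$$w_i=\Bigl(\log\frac{\operatorname{Wr}V_i}{\operatorname{Wr}V_{i-1}}\Bigr)',$$
*where $\operatorname{Wr}V$ is the Wronskian of a basis of $V$.*

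Thus, outside a countable union of affine subspaces of codimension at least $\lfloor(N-1)/2\rfloor$ in the parameter space, no solution is classical.

**Theorem B.**

(a) *Every algebraic solution of (1) is rational.*

(b) *Let $\chi_0$ be the monic polynomial having the same roots as $\chi$, all simple. The number of rational solutions is*

- $1$, *if every root of $\chi$ has odd multiplicity and $\chi_0$ is basic;*
- $2^{N/2-m}$, *if every root of $\chi$ has even multiplicity and $\chi_0=T^m-a$;*
- $0$, *in all other cases.*

(c) *Every rational solution has the form $w_i=(\log(\tau_i/\tau_{i-1}))'$, $1\le i\le N$. Each $\tau_i$ is a Wronskian of Hermite or Laguerre eigenfunctions of a single oscillator:*
$$e^{\pm cx^2/2}\,\mathrm H_n(\sqrt{\mp c}\,x)\quad(N\text{ odd}),\qquad x^re^{\pm cx^2/2}\,\mathrm L_n^{(r-1/2)}(\mp cx^2),\ \ r(r-1)=\gamma\quad(N\text{ even}).$$
*The $\tau_i$ are indexed by cycles of Maya diagrams for odd $N$, and by cycles of pairs of Maya diagrams for even $N$.*

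For even $N$, part (c) proves the conjecture of [GGM]. For odd $N$ it recovers their theorem. The second case of (b) has an integer Laguerre parameter, which [GGLM] excludes, so their list must be enlarged by these solutions. For $\chi=(T-1)^6$, part (b) gives four solutions, in agreement with [Ma].

The main step is Theorem C in Section 4, which excludes solutions of transcendence degree one by comparing formal wave functions. We do not address reducibility to nonlinear equations of order two or more.

## 2. Reduced chains

Given a chain over $K$, define $L_i=\partial^2-U_i$ by
$$L_{i-1}-e_i=(\partial+w_i)(\partial-w_i),\qquad L_i-e_i=(\partial-w_i)(\partial+w_i).$$
System (1) makes these definitions consistent, and $L_{i+N}=L_i+1$. Put $A_i=(\partial-w_{i+N})\cdots(\partial-w_{i+1})$, and write $L=L_0$, $A=A_0$. With $\dagger$ denoting the formal adjoint,

$$A_i=\partial^N-\tfrac x2\partial^{N-1}+\cdots,\qquad A_iL_i=(L_i+1)A_i,\qquad A^\dagger A=(-1)^N\prod_{i=1}^N(L-e_i).\tag{2}$$

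An *intertwiner* from a Schrödinger operator $L$ to another one $\tilde L$ is a monic differential operator $D$ with $DL=\tilde LD$. We call $L$ and $\tilde L$ *related over $K$* if there is an intertwiner in $K[\partial]$. Taking adjoints and products shows that this is an equivalence relation.

**Lemma 1.** *Let $D\in K[\partial]$ be an intertwiner from $L$ that right-divides $p(L)$, where $0\ne p\in\mathbb C[\lambda]$. Then*
$$D=(\partial-u_n)\cdots(\partial-u_1)P(L),$$
*where $P\in\mathbb C[\lambda]$ and the first order factors are successive Darboux transformations over $K$ with eigenvalues in $\mathbb C$.*

*Proof.* Suppose $D\ne1$. Right multiplication by $L$ acts on $K[\partial]/K[\partial]D$ and is annihilated by $p$. So $L-e$ is not surjective on this space for some $e\in\mathbb C$. Hence the greatest common right divisor $S$ of $D$ and $L-e$ is not $1$.

Either $S=L-e$, or $S=\partial-u$ and $L-e=(\partial+u)(\partial-u)$. In both cases $S$ is an intertwiner from $L$ to some $\hat L$. Write $D=D_1S$ and $p(L)=GD$. Then $D_1$ is an intertwiner from $\hat L$, and $p(\hat L)=SGD_1$. Apply induction to $D_1$, and move the polynomial factor to the right through $S$. ∎

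We recall the Bäcklund transformations [A]. If $\alpha=e_{i+1}-e_i\ne0$, then $f_i\neq0$. For $1\le i<N$, the substitution
$$(w_i,w_{i+1})\mapsto(w_i+\alpha/f_i,\ w_{i+1}-\alpha/f_i)$$
gives a chain with $e_i$ and $e_{i+1}$ exchanged and with the same $L$. Shifting the index replaces $(e_1,\dots,e_N)$ by $(e_2,\dots,e_N,e_1+1)$ and $L$ by $L_1$. We can therefore permute $e_1,\dots,e_N$ and change them by arbitrary integers, staying over $K$ and replacing $L$ by a related operator.

Call a chain *reduced* if

1. no two of $e_1,\dots,e_N$ differ by a nonzero integer, and
2. $A$ has no right factor $L-e$ with $e\in\mathbb C$.

**Lemma 2.** (a) *For every chain over $K$ there is a reduced chain over $K$, with period of the same parity, whose operator $L$ is related over $K$ to the original one.*

(b) *A reduced chain is determined by $L$, $A$ and its exponents.*

*Proof.* (a) Among the related chains with period of the given parity, take one of least period. Arrange condition 1 by Bäcklund transformations. Suppose that $A=\hat A(L-e)$. Then $\hat A$ intertwines $L$ with $L+1$, and it right-divides $A=(L+1-e)\hat A$. By (2), Lemma 1 applies to $\hat A$. There is at least one first order factor, since $L\ne L+1$. These factors form a shorter chain of the same parity, a contradiction.

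(b) Write $A=G(\partial-w_j)\cdots(\partial-w_1)$. By condition 2, $L_j-e_{j+1}$ does not right-divide $G$. So $\partial-w_{j+1}$ is the greatest common right divisor of these two operators. Now use induction on $j$. ∎

## 3. Poles

Let $J$ be an additive subgroup of $K$. Call a cyclic sequence $(u_i)$ a *chain modulo $J$* if
$$u_{i+1}'+u_{i+1}^2\equiv-u_i'+u_i^2\pmod J\quad\text{for all }i.$$
We use the following *cancellation rule*: if $(u_i+u_{i+1})'\in J$, then deleting $u_i$ and $u_{i+1}$ leaves a chain modulo $J$. Indeed,
$$-u_{i-1}'+u_{i-1}^2\equiv u_{i+2}'+u_{i+2}^2+2(u_i+u_{i+1})'.$$

**Lemma 3.** *Let $v$ be a real valuation of $K$, trivial on $\mathbb C$, with $v(x)\ge0$. Suppose that $v(f')\ge v(f)-\delta$ for all $f$, where $\delta\ge0$. Then every chain over $K$ satisfies $v(w_i)\ge-\delta$.*

*Proof.* Suppose that $\min v(w_i)=-M<-\delta$. By (1), $v(w_{i+1}^2-w_i^2)>-2M$. So there are signs $\varepsilon_i$ with $v(w_i-\varepsilon_iw_1)>-M$, and all $w_i$ have valuation $-M$. Since $v(x)\ge0$, the signs sum to zero.

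Let $J$ be the valuation ring. Take neighbours $u,\tilde u$ with opposite signs, and put $f=u+\tilde u$. We have $f'+f(\tilde u-u)\in J$ and $v(\tilde u-u)=-M$. Hence $v(f)\ge M$ and $f'\in J$. Delete this pair, and repeat until nothing remains. Adding up the pairs gives $v(x)\ge M$. Then $v(1)=v(x')\ge M-\delta>0$, which is absurd. ∎

**Lemma 4.** *Let $C\supset\mathbb C$ be a field of constants. Consider a chain over $C((s^{1/n}))$, where $\partial=d/ds$ and $x=x_0+s$ with $x_0\in C$. Assume that $x_0\ne0$ or that $N$ is odd. Then all $w_j$ lie in $s^{-1}C[[s]]$, and for some $i$ both $L_i$ and $A_i$ have coefficients in $C[[s]]$.*

*Proof.* Normalize $v(s)=1$. By Lemma 3, $w_i=r_i/s+$ higher order terms.

*Step 1: some $r_i$ vanishes.* Suppose not, and take $J=\{f:v(f)>-1\}$. In a nonempty chain modulo $J$ made of some of the $w_i$, consecutive residues satisfy $\tilde r=-r$ or $\tilde r=r+1$. So the residues are either all in $\mathbb Q$ or all outside it.

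There are neighbours $u,\tilde u$ with $\tilde r=-r$ and $r\notin\mathbb Q_{\le0}$. If the residues are rational, take $r$ to be the largest. Otherwise take any step not of the form $r\mapsto r+1$.

For $f=u+\tilde u$ we have $f'+(-2r/s+\cdots)f\in J$. If $v(f)\le0$, the leading terms cannot cancel, because $v(f)\neq2r$. Hence $v(f)>0$ and $f'\in J$. Delete the pair and repeat. The sequence is eventually exhausted, so $N$ is even and $v(x)>0$. This contradicts the hypothesis.

*Step 2: regularity.* Choose $i$ with $r_i=0$ and put $U=U_i$, so that $v(U)>-2$. Write uniquely
$$A_i=\sum_j(a_j+b_j\partial)L_i^j,\qquad a=\sum_j a_j\lambda^j,\qquad b=\sum_j b_j\lambda^j.$$
The relation $A_iL_i=(L_i+1)A_i$ reads
$$2a'+b''=-b,\qquad a''+2(U+\lambda)b'+U'b=-a.\tag{3}$$
Put $t=2a+b'=\sum t_j\lambda^j$. Then $b=-t'$ and $2a=t+t''$, and (3) gives
$$4t_{j-1}''=t_j''''+(2-4U)t_j''-2U't_j'+t_j,\qquad t_{-1}=0.\tag{4}$$
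Let $g=\lfloor(N-1)/2\rfloor$. Then $b_g=1$ for odd $N$ and $b_g=-x/2$ for even $N$. In both cases $t_g\in C[[s]]$ and $t_g'$ is a unit.

Let $v_*(f)$ be the least exponent occurring in $f$ that is not a nonnegative integer, or $\infty$ if there is none. Then $v_*(f')=v_*(f)-1$.

Suppose that $\nu=v_*(U)$ is finite. For $j=g$, the term $U't_g'$ determines $v_*$ of the right side of (4), so $v_*(t_{g-1})=\nu+1$. Next, if $v_*(t_j)=d\le\nu+1$, then $v_*(t_j'''')=d-4$. The other terms on the right of (4) have $v_*>d-4$, because $v(U)>-2$ and $\nu\ge d-1$. Thus $v_*(t_{j-1})=d-2$. By induction $v_*(t_{-1})$ is finite, a contradiction.

So $U\in C[[s]]$. By (4), all $t_j$ lie in $C[[s]]$, and hence so do the coefficients of $A_i$.

*Step 3.* The operator $A_i$ now has a full kernel in $C[[s]]$, and therefore so does each of its right factors. Each sum $w_{i+1}+\dots+w_j$ with $i<j\le i+N$ is thus the logarithmic derivative of a Wronskian of power series. ∎

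## 4. Reduced chains never have transcendence degree one

We use the formal wave function of Sato theory, together with an operator of Kac–Schwarz type [KS].

Let $\mathcal R$ be a commutative differential $\mathbb C[x]$-algebra containing the coefficients of $L$ and $A$. Put
$$E=\exp\Bigl(kx+\frac{x^2}{4N}\Bigr),\qquad \mathcal M_{\mathcal R}=\mathcal R((k^{-1}))\,E,\qquad z=k^N,\qquad \Theta=k^2+\frac kN\partial_k.$$
The operators $z$ and $\Theta$ commute with $\mathcal R[\partial]$, and $[\Theta,z]=z$.

**Lemma 5.** *There is a unique pair consisting of a series $\psi=(1+\sum_{j\ge1}\xi_jk^{-j})E\in\mathcal M_{\mathcal R}$ and a constant $\theta\in\mathcal R$ such that*
$$A\psi=z\psi,\qquad L\psi=(\Theta+\theta)\psi.\tag{5}$$
*For this $\theta$, every solution of (5) in $\mathcal M_{\mathcal R}$ is a constant multiple of $\psi$.*

*Proof.* Conjugation by $\exp(x^2/4N)$ removes the second coefficient of $A$. So the first equation is a recursion expressing $N\xi_j'$ through $\xi_1,\dots,\xi_{j-1}$ and their derivatives. It has a solution $\psi_0$ over the polynomial ring $\mathcal R[y_1,y_2,\dots]$: take $\xi_j=y_j$ and use the recursion to define $y_j'$.

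Work over any differential $\mathcal R$-algebra in which such a $\psi_0$ exists. The leading coefficient of any solution of $A\varphi=z\varphi$ is constant. Hence the solutions are the products $g(k)\psi_0$, where $g$ has constant coefficients. Since
$$(A-z)(L-\Theta)=(L-\Theta+1)(A-z),$$
we get $(L-\Theta)\psi_0=g(k)\psi_0$ for one such $g$. Direct expansion shows that $g=\theta+O(k^{-1})$.

Multiplying $\psi_0$ by a series $h=1+O(k^{-1})$ with constant coefficients replaces $g$ by $g-\frac kN\partial_k\log h$. Exactly one $h$ makes this independent of $k$. This proves all the assertions over such an algebra.

Finally, apply uniqueness over $\mathcal R[y,\tilde y]$, with two independent sets of variables. The coefficients of the normalized $\psi$, and $\theta$, are unchanged when $y$ is replaced by $\tilde y$. They therefore lie in $\mathcal R$. ∎

We call $\psi$ the *wave function* of $(L,A)$. If $\psi_i$ is the wave function of $(L_i,A_i)$, uniqueness gives
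$$\psi_i=k^{-1}(\partial-w_i)\psi_{i-1},\qquad \psi_{i+N}=\psi_i.\tag{6}$$

**Lemma 6.** *Consider reduced chains over a differential field $\Omega$, all with the same exponents and the same $\theta$. Distinct such chains have wave functions that are linearly independent over $\Omega$.*

*Proof.* For one such chain put $W=\Omega[\partial]\psi$. The leading term of $\partial^j\psi$ is $k^jE$. So the map $D\mapsto D\psi$ is injective, and $\psi$ is the only element of $W$ with leading term $E$. By (5) and Lemma 2(b), $W$ determines the chain.

Identify $W$ with $\Omega[\partial]$. Then $z$ and $\Theta+\theta$ act as right multiplication by $A$ and $L$. Thus $W$ is free of rank $N$ over $\Omega[z]$. By (2), $W/zW$ is annihilated by $p(\Theta+\theta)$, where $p(\lambda)=\prod_{i=1}^N(\lambda-e_i)$.

Let $M=\Omega(z)W\subset\mathcal M_\Omega$, regarded as a module over the ring generated by $\Omega(z)$, $\partial$ and $\Theta$. This module is simple. Indeed, for $0\neq\varphi\in M$, the elements $\varphi,\partial\varphi,\dots,\partial^{N-1}\varphi$ have degrees in $k$ that are distinct modulo $N$, so they form an $\Omega(z)$-basis.

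If the modules $M,\tilde M$ of two chains are isomorphic, the image of $\psi$ in $\tilde M$ satisfies (5). It is then a constant multiple of $\psi$, so $M=\tilde M$. A sum of pairwise nonisomorphic simple submodules is direct. It therefore suffices to show that $M=\tilde M$ implies $W=\tilde W$.

If $M=\tilde M$, then $(W+\tilde W)/\tilde W$ is finite-dimensional over $\Omega$. On this space $z$ is nilpotent, because $[\Theta,z]=z$. Let $n\ge0$ be least with $z^nW\subset\tilde W$. If $n>0$, multiplication by $z^n$ induces a nonzero map $W/zW\to\tilde W/z\tilde W$. Its image is annihilated by both $p(\Theta+\theta)$ and $p(\Theta+\theta-n)$. This is impossible, since $p(\lambda)$ and $p(\lambda-n)$ are coprime by condition 1. Hence $W\subset\tilde W$, and equality follows by symmetry. ∎

**Theorem C.** *If $w$ is a reduced chain in a differential field extension of $K$, then $\operatorname{trdeg}(K(w)/K)\ne1$.*

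*Proof.* The field $F=K(w)$ is closed under differentiation, because the $w_i$ are polynomials in the $f_j$ and $1/x$. We may assume that $K$ is algebraically closed. Suppose that $F$ is the function field of a smooth projective curve $X$ over $K$. We bound the poles of all the $\xi_j\in F$ uniformly in $j$.

Let $y$ be a local parameter at a point of $X$, with local ring $\mathcal O$ and valuation $v$. The derivation extends continuously to $K((y))$.

At all but finitely many points, $\mathcal O$ is a differential ring containing the $w_i$. By Lemma 3 with $\delta=0$, the same is true at every point where $v(y')\ge1$. At all these points, Lemma 5 gives $\xi_j,\theta\in\mathcal O$.

At each remaining point, $v(y')=1-n$ with $n\ge1$. On $yK[[y]]$ the derivation lowers valuations by exactly $n$. Successive approximation shows that it maps $yK[[y]]$ bijectively onto $y^{1-n}K[[y]]$. This has two consequences:

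- each element of $K$ is congruent modulo $y$ to a unique constant of $K[[y]]$, so these constants form a coefficient field $C$;
- there is an element $s$ with $s'=1$ and $v(s)=n$.

Thus $K((y))=C((s^{1/n}))$ with $\partial=d/ds$. Moreover $x=x_0+s$ with $x_0\ne0$, because $x\in K^*$ is a unit. By Lemmas 4 and 5, some $\psi_i$ has coefficients in $C[[s]]$. Then (6) and Lemma 4 give $\xi_j\in s^{-N}C[[s]]$ for every $j$. The constant $\theta$ lies in $C$, so it has no pole here.

It follows that $\theta\in K$, and that all the $\xi_j$ lie in a single Riemann–Roch space of $X$. Let $\varphi_1,\dots,\varphi_d$ be a $K$-basis of this space. Then
$$\psi=\varphi_1\eta_1+\dots+\varphi_d\eta_d\qquad\text{with }\eta_1,\dots,\eta_d\in\mathcal M_K.$$

Let $\Omega$ be the fraction field of $F\otimes_K\dots\otimes_KF$, with $d+1$ factors. It is a differential field. The $d+1$ copies of $w$ are distinct reduced chains over $\Omega$, with the same exponents and the same $\theta$. Their wave functions all lie in the $\Omega$-span of $\eta_1,\dots,\eta_d$. This contradicts Lemma 6. ∎

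**Corollary 7.** *A classical reduced chain is algebraic over $\mathbb C(x)$.*

*Proof.* Let $K\subset K'$ be admissible, and let $w$ be algebraic over $K'$. View $w$ in an algebraic closure of $F_r$. If $w$ is algebraic over $F_j$, it has transcendence degree at most one over $F_{j-1}$, hence zero by Theorem C. So $w$ is algebraic over both $F_0$ and $K'$, and therefore over $K$. Now descend the tower. ∎

## 5. Algebraic solutions

**Lemma 8.** *A chain in Puiseux series in $1/x$ satisfies*
$$w_i=\varepsilon_icx+O(1/x),\qquad \varepsilon_i=\pm1,\qquad \kappa=\sum_{i=1}^N\varepsilon_i>0,\qquad c=\frac1{2\kappa}.$$
*It is determined by its exponents and signs. Every algebraic chain is rational and odd in $x$.*

*Proof.* Let $d=\max\deg w_i$, so that $d\ge1$. By (1), the product $(w_{i+1}-w_i)(w_{i+1}+w_i)$ has degree at most $d-1$. Starting from a term of degree $d$, we get $w_{i+1}=\pm w_i+O(1/x)$ for all $i$. The condition $\sum w_i=x/2$ now gives the expansion.

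Suppose that two distinct chains have the same exponents and signs. Let $l$ be the largest degree of the differences $\tilde w_i-w_i$, and let $d_i$ be the coefficient of $x^l$ in $\tilde w_i-w_i$. Subtracting the two systems gives $\varepsilon_{i+1}d_{i+1}=\varepsilon_id_i$ and $\sum d_i=0$. Since $\kappa\ne0$, all $d_i$ vanish, a contradiction.

Now let $w$ be algebraic. By uniqueness, its Puiseux expansions at infinity equal their conjugates. So $\mathbb C(x,w)$ is unramified over $\infty$. By Lemma 4 it is also unramified over $\mathbb C^*$. Since $\mathbb P^1\setminus\{0\}$ is simply connected, $w$ is rational. Finally, $-w_i(-x)$ is a chain with the same signs, so it equals $w_i(x)$. ∎

This proves Theorem B(a). The next proof adapts the use of the map $D\mapsto LD-DH$ by Berest, Chalykh and Oblomkov (see [O]), so as to allow nontrivial monodromy at the origin.

Write $\mathcal B=\partial^2-\gamma x^{-2}$. Filter $\mathbb C(x)[\partial]$ by *total degree*, giving $f\partial^j$ the degree $\deg f+j$. The associated graded ring is $\mathbb C[x^{\pm1},\xi]$.

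**Lemma 9.** *For a rational chain, $L$ is related over $\mathbb C(x)$ to an oscillator.*

*Proof.* By Lemma 8, $U_0$ is even and equals $c^2x^2+O(1)$ at infinity, where $c=1/(2\kappa)$ and $\kappa\equiv N\pmod 2$. By Lemma 3 it has at most a double pole at $0$. For even $N$, let $\gamma$ be the coefficient of $x^{-2}$ there. Let $H$ be the oscillator with these values of $c$ and $\gamma$, and with $u=0$.

Let $x_0\in\mathbb C$, with $x_0\ne0$ if $N$ is even, and put $s=x-x_0$. If all the $w_j$ are regular at $x_0$, put $\Lambda_{x_0}=\mathbb C[[s]]$. Otherwise choose $0\le i<N$ as in Lemma 4 and put
$$\Lambda_{x_0}=(\partial-w_N)\cdots(\partial-w_{i+1})\,\mathbb C[[s]].$$
This space is $L$-invariant. Since the $w_j$ have at most simple poles, for large $n$ we have
$$s^n\mathbb C[[s]]\subset\Lambda_{x_0}\subset s^{-n}\mathbb C[[s]].$$

For even $N$ we also need a condition at $0$. Give $x$ weight $1$ and $\partial$ weight $-1$. The algebra generated by $x^2$, $x\partial$ and $\mathcal B$ has the homogeneous components $x^{2j}\mathbb C[x\partial]$ and $\mathbb C[x\partial]\mathcal B^j$, with $j\ge0$. Let $\mathcal A\subset\mathbb C((x))[\partial]$ consist of the operators all of whose homogeneous components lie in this algebra. Then $\mathcal A$ is an algebra containing $L$ and $H$. The leading coefficient of every element of $\mathcal A$ is regular at $0$.

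Let $\mathcal D$ be the space of $D\in\mathbb C(x)[\partial]$ such that $D\,\mathbb C[[s]]\subset\Lambda_{x_0}$ for all the above $x_0$, and $D\in\mathcal A$ if $N$ is even. Let $\sigma$ be a nonzero even polynomial vanishing to high order at all poles of the $w_j$. Then $\sigma\in\mathcal D$. An operator preserving $\mathbb C[[s]]$ has regular coefficients, so every $D\in\mathcal D$ has its leading coefficient in $\sigma^{-1}\mathbb C[x]$.

Consider the elements of $\mathcal D$ of total degree at most $\deg\sigma$. Their orders are bounded, and for each order their leading coefficients lie in a finite-dimensional space. They therefore form a nonzero finite-dimensional space.

The map $D\mapsto LD-DH$ preserves $\mathcal D$. It does not raise total degree, since $L$ and $H$ both differ from $\partial^2-c^2x^2$ by terms of degree at most $0$. It therefore has an eigenvector: $LD=D(H+u)$ for some $u\in\mathbb C$ and $D\neq0$. This relation forces the leading coefficient of $D$ to be constant, so we may take $D$ monic. ∎

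## 6. Proof of Theorem A

**Lemma 10.** *A differential operator with meromorphic coefficients that commutes with an oscillator $H=\partial^2-U$ is a polynomial in $H$.*

*Proof.* Write the operator as $\sum(a_j+b_j\partial)H^j$. Equations (3) hold with zero right sides, and they give
$$4b_{j-1}'=b_j'''-4Ub_j'-2U'b_j.$$
If some $b_j$ is nonzero, the top one is constant and all of them lie in $\mathbb C[x^{\pm1},\log x]$. If $b_j\sim\beta x^{2l}$ at infinity, with $\beta\neq0$ and $l\ge0$, then
$$b_{j-1}\sim-c^2\beta\,\frac{2l+1}{2l+2}\,x^{2l+2}.$$
This contradicts $b_{-1}=0$. So all $b_j$ vanish, and the $a_j$ are constants. ∎

**Lemma 11.** *Consider a chain over a field $K$ of meromorphic germs, with $L$ related over $K$ to an oscillator $H$. After adding an integer to $H$, there are an intertwiner $D\in K[\partial]$ from $H$ to $L$ and a monic polynomial $P$ such that $AD=DB^mP(H)$.*

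*Proof.* Work with formal pseudodifferential operators over $K$. Put $G=B^m$, so that $f(H)G=Gf(H-1)$ for every rational function $f$.

Take any intertwiner $D$ from $H$ to $L$. By Lemma 10, the operators $D^\dagger D=q(H)$, $G^\dagger G$ and $G^\dagger D^\dagger AD$ are polynomials in $H$. Hence $AD=DG\rho(H)$ for a rational function $\rho$. It follows that
$$D^\dagger A^nD=G^n\,q(H-n)\,\rho(H)\rho(H-1)\cdots\rho(H-n+1).\tag{7}$$

No $H-\beta$ right-divides $G^n$. Indeed, for the total degree filtration the symbol of $H-\beta$ is $\xi^2-c^2x^2$, while that of $G^n$ is a power of $\xi-cx$. By Bézout's identity, $G^nf(H)$ can therefore be a differential operator only if $f$ is a polynomial.

Apply this to (7) and let $n\to\infty$. On each coset of $\mathbb Z$ in $\mathbb C$, the function $\rho$ must have at least as many zeros as poles. Consequently
$$\rho(\lambda)=P(\lambda)\,\frac{h(\lambda-1)}{h(\lambda)},$$
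with $P$ a monic polynomial and $h$ a quotient of monic polynomials.

Put $Z=Dh(H)$ and $A_*=GP(H)$. Then $AZ=ZA_*$. Let $Z_n=A^nZ=ZA_*^n$, and let $d$ be the denominator of $h$. Both
$$Z_n\,d(H)=A^n\,Zd(H)\qquad\text{and}\qquad Z_n\,d(H-n)=Zd(H)\,A_*^n$$
are differential operators. For large $n$ the polynomials $d(\lambda)$ and $d(\lambda-n)$ are coprime, so $Z_n$ itself is a differential operator. It is monic, and it satisfies $LZ_n=Z_n(H-n)$ and $AZ_n=Z_nA_*$. ∎

**Proof of Theorem A(b).** Let $w$ be classical, and put $K=\mathbb C(x,w)$. Lemma 2 gives a related reduced chain over $K$. That chain is classical, so it is rational by Corollary 7 and Lemma 8. By Lemma 9, $L$ is related over $K$ to an oscillator.

Take $D$ and $P$ from Lemma 11, and put
$$D_i=(\partial-w_i)\cdots(\partial-w_1)D,\qquad V_i=\ker D_i\tag{8}$$
on a small disc. We have $D_iH=L_iD_i$ and $D_N=D_0A_*$. So the $V_i$ have the stated properties, and the Wronskian formula is Abel's identity.

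Conversely, given the $V_i$, let $D_i$ be the monic operator with kernel $V_i$. Since $V_i$ is $H$-invariant, $D_iH=L_iD_i$ for a Schrödinger operator $L_i$. Also $D_i=(\partial-w_i)D_{i-1}$. The line $D_{i-1}V_i$ is spanned by an eigenfunction of $L_{i-1}$ with eigenvalue $e_i$ and logarithmic derivative $w_i$. Finally, $D_N=D_0A_*$ gives $L_N=L_0+1$ and $\sum w_i=x/2$. Thus $w$ is a chain. It is classical because $V_N$ is annihilated by a nonzero polynomial in $H$. ∎

**Proof of Theorem A(a).** We have
$$e^{-cx^2/2}He^{cx^2/2}=\mathcal B+2cx\partial+c+u,\qquad e^{-cx^2/2}Be^{cx^2/2}=\begin{cases}\partial,&N\text{ odd},\\ \mathcal B,&N\text{ even}.\end{cases}\tag{9}$$
Let $\beta$ run over the eigenvalues of $H$ on $\ker B$, with multiplicity. For odd $N$ there is one, $u+c$. For even $N$ there are two, $u+c(2r+1)$ with $r(r-1)=\gamma$. They can be prescribed arbitrarily by choosing $u$ and $\gamma$.

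The eigenvalues of $H$ on $\ker B^n$ are $\beta+j/m$ with $0\le j<n$. Associate with the oscillator the basic polynomial
$$Q(T)=\prod_\beta\bigl(T^m-\mathbf e(m\beta)\bigr).\tag{10}$$

In part (b), the map $A_*:V_N\to V_0$ is onto and lowers eigenvalues by $1$. So, modulo $\mathbb Z$, the multiset $e_1,\dots,e_N$ consists of the eigenvalues of $H$ on $\ker A_*$. These are the eigenvalues on $\ker B^m$, together with the roots of $P$, each taken twice. Hence $\chi=QR^2$.

Conversely, suppose that $\chi=QR^2$. Choose an oscillator with polynomial $Q$, and choose $P$ so that $\mathbf e$ maps its roots to those of $R$. Take $V_0=0$ and any $H$-invariant complete flag in $\ker A_*$. This gives a classical chain whose exponents are the required ones up to order and integers. Bäcklund transformations then give the required exponents. ∎

## 7. Proof of Theorem B(b) and (c)

### Rational intertwiners

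Fix an oscillator. Let $\mu^+(\lambda)$ be the number of ways to write $\lambda=\beta+j/m$ with $\beta$ as above and $j\in\mathbb Z_{\ge0}$. Define $\mu^-(\lambda)$ in the same way with $j\in\mathbb Z_{<0}$. Then $\mu=\mu^++\mu^-$ gives the multiplicity of $\mathbf e(\lambda)$ as a root of the polynomial (10).

At infinity, $H$ has formal eigenfunctions $e^{\pm cx^2/2}x^{\rho_\pm(\lambda)}(1+O(x^{-2}))$. For each sign, this series and its $\lambda$-derivatives span a space $\mathcal E^\pm_\lambda$. They form a single Jordan chain, so $\mathcal E_\lambda^\pm$ has exactly one $H$-invariant subspace of each finite dimension.

Let $D\in\mathbb C(x)[\partial]$ be an intertwiner from $H$. It right-divides $D^\dagger D$, which is a polynomial in $H$. So its formal kernel is an $H$-invariant subspace of $\bigoplus\mathcal E_\lambda^\pm$ of dimension $\operatorname{ord}D$. Since $D$ is rational, this kernel splits according to the sign of the exponential. Thus $D$ is determined by the numbers
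$$n^\pm(\lambda)=\dim(\ker D\cap\mathcal E^\pm_\lambda).$$
Greatest common right divisors correspond to minima of these numbers, and least common left multiples to maxima. Multiplying $D$ on the right by $H-\lambda$ adds $1$ to both $n^+(\lambda)$ and $n^-(\lambda)$.

**Lemma 12.** *Finitely supported functions $n^\pm:\mathbb C\to\mathbb Z_{\ge0}$ arise from a rational intertwiner if and only if*
$$-\mu^-\le n^+-n^-\le\mu^+.$$

*Proof.* Fix $\lambda$ and take $j$ large. At $\lambda$, the operator $B^j$ has $(n^+,n^-)=(\mu^+,0)$. Replacing $c$ by $-c$ in (9) shows that $\pm(B^\dagger)^j$ has $(n^+,n^-)=(0,\mu^-)$ there. Sufficiency follows by taking greatest common right divisors with powers of $H-\lambda$, then least common left multiples, and then multiplying by a polynomial in $H$.

For necessity, the same operations and division by powers of $H-\lambda$ reduce us to a kernel $V$ contained in a single $\mathcal E_\lambda^\pm$. By symmetry, take the sign $+$. Then $e^{-cx^2/2}De^{cx^2/2}$ has a basis of formal solutions without exponential factors. So infinity is a regular singular point, and these solutions converge.

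Each such solution $f$ is a generalized eigenfunction of $\mathcal B+2cx\partial$. It therefore continues analytically to the universal cover of $\mathbb C^*$, with moderate growth at $0$ as well as at $\infty$. Hence $f$ is a finite sum of terms $x^\rho(\log x)^l$.

In any generalized eigenfunction of this finite form, the terms with least $\operatorname{Re}\rho$ are killed by a power of $\mathcal B$. So $\operatorname{Re}\rho$ has a lower bound depending only on $\gamma$. By (9), the conjugate of $B$ preserves the class of such generalized eigenfunctions and lowers all exponents by at least $1$. A power of it therefore kills $f$. Thus $V\subset\ker B^j$ for large $j$, and $\dim V\le\mu^+(\lambda)$. ∎

### Cycles of diagrams

A *diagram* is a function $h:\mathbb C\to\mathbb Z$ with $0\le h\le\mu$, such that $h=\mu$ for $\operatorname{Re}\lambda\ll0$ and $h=0$ for $\operatorname{Re}\lambda\gg0$. This notion depends only on $Q$.

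By Lemma 12, each rational intertwiner $D$ has a diagram
$$h_D=\mu^-+n^+-n^-.$$
Conversely, each diagram $h$ comes from the intertwiner $D_h$ with $n^\pm=\max(\pm(h-\mu^-),0)$. We record three facts.

(i) The rational intertwiners with diagram $h$ are the products $D_hq(H)$, with $q$ a monic polynomial.

(ii) Let $D$ and $\tilde D=(\partial-w)D$ be rational intertwiners, and let $H$ act on $\ker\tilde D/\ker D$ by $e$. Then $h_{\tilde D}=h_D+\varepsilon\,\mathbf 1_{\{e\}}$, where $w\sim\varepsilon cx$. Indeed, $w$ is the logarithmic derivative of $D\varphi$ for some $\varphi\in\mathcal E_e^{\varepsilon}$.

(iii) We have $h_{DB^m}(\lambda)=h_D(\lambda-1)$. Indeed, $B^m$ maps $\ker DB^m$ onto $\ker D$, preserving signs and lowering eigenvalues by $1$. Its own kernel has sign $+$ and multiplicity $\mu^-(\lambda-1)-\mu^-(\lambda)$ at $\lambda$.

A *cycle* is a sequence of diagrams $(h_i)_{i\in\mathbb Z}$ with
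$$h_i-h_{i-1}=\varepsilon_i\mathbf 1_{\{e_i\}},\qquad \varepsilon_i=\pm1,\qquad h_{i+N}(\lambda)=h_i(\lambda-1).$$

Given a rational chain, Lemmas 9 and 11 make the operators $D_i$ in (8) rational. By (i)–(iii), their diagrams extend to a cycle whose signs are those of Lemma 8.

Conversely, take a cycle for a basic polynomial $Q$, and choose any oscillator with this $Q$. Define $L_i$ by $D_{h_i}H=L_iD_{h_i}$, and put
$$\tau_i=\operatorname{Wr}\ker D_{h_i},\qquad w_i=\bigl(\log(\tau_i/\tau_{i-1})\bigr)'.\tag{11}$$
One of $D_{h_{i-1}}$ and $D_{h_i}$ is a first order left multiple of the other. So $\partial-w_i$ is a Darboux transformation from $L_{i-1}$ to $L_i$ with eigenvalue $e_i$, and $w_i\sim\varepsilon_icx$. By (i) and (iii), $D_{h_0}B^m=D_{h_N}q(H)$ for a monic polynomial $q$. This gives $L_N=L_0+1$ and $\sum w_i=x/2$. Thus (11) is a rational chain.

By Lemma 8, rational chains are therefore in bijection with the sign sequences that occur in cycles, and each is given by (11).

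### Counting

In a cycle, $h_i(\lambda)=0$ for $i\ll0$ and $h_i(\lambda)=\mu(\lambda)$ for $i\gg0$. Hence
$$h_i(\lambda)=\sum_{j\le i,\ e_j=\lambda}\varepsilon_j.\tag{12}$$

Let $n\ge0$ be the multiplicity of $\mathbf e(\lambda)$ as a root of $\chi$. Exactly $n$ integers $j$ satisfy $e_j=\lambda$, and they are distinct modulo $N$. For $N$-periodic signs, (12) defines a cycle if and only if, for every $\lambda$, the signs at these integers, in increasing order of $j$, form a walk from $0$ to $\mu(\lambda)$ that stays in $[0,\mu(\lambda)]$. This condition depends only on $\mathbf e(\lambda)$, and different roots of $\chi$ involve disjoint sets of signs.

The walks are counted as follows.

- If $\mu(\lambda)=0$, there is one when $n=0$, and none otherwise.
- If $\mu(\lambda)=1$, there is one when $n$ is odd, and none otherwise.
- If $\mu(\lambda)=2$, there are $2^{n/2-1}$ when $n$ is even and positive, and none otherwise. Such a walk is at $1$ at all odd times, and may be at $0$ or $2$ at each intermediate even time.

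So $Q$ must have the same roots as $\chi$. The roots of a basic polynomial are either all simple or all double. In the first case $Q=\chi_0$, all multiplicities of $\chi$ are odd, and there is one solution. In the second case $Q=\chi_0^2=(T^m-a)^2$ and all multiplicities are even. Multiplying the numbers $2^{n/2-1}$ over the $m$ roots gives $2^{N/2-m}$ solutions. This proves Theorem B(b).

### The Wronskians

Recall that a Maya diagram is a set $M\subset\mathbb Z$ containing all sufficiently negative integers and no sufficiently large ones.

If $Q$ has simple roots, then $h_i$ is the indicator function of $\bigcup_\beta(\beta+\frac1mM_i^\beta)$, with one Maya diagram $M_i^\beta$ for each $\beta$. If $Q$ has double roots, the sets $\{h_i\ge1\}$ and $\{h_i=2\}$ give two Maya diagrams in the same way. In either case each step flips one entry of one Maya diagram, and $N$ steps translate each Maya diagram by $m$.

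We can choose the oscillator so that $|h_i-\mu^-|\le1$ for $0\le i\le N$. For simple roots this is automatic. For double roots, note that shifting the two eigenvalues $\beta_1,\beta_2$ by integers does not change $Q$. Choose $\operatorname{Re}\beta_1\ll0\ll\operatorname{Re}\beta_2$. On the coset $\beta_1+\frac1m\mathbb Z$ we then have $\mu^-=1$ on the segment $[\beta_1,\beta_2)$, and $h_i=\mu^-$ outside it. This gives the bound.

With this choice, $\ker D_{h_i}$ has a basis of true eigenfunctions of $H$. There is one in $\mathcal E_\lambda^\pm$ for each $\lambda$ with $h_i(\lambda)-\mu^-(\lambda)=\pm1$, and for these $\lambda$ we have $\mu^\pm(\lambda)>0$.

The Hermite and Laguerre functions listed in Theorem B(c) have eigenvalues $u\pm c(2n+1)$ and $u\pm c(4n+2r+1)$ respectively. They therefore span the unique eigenline of every $\mathcal E^\pm_\lambda$ with $\mu^\pm(\lambda)>0$. Formula (11) now proves Theorem B(c). ∎
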